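\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{hypH}{Hypothesis (H)}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\A}{\mathbf A}
\newcommand{\F}{\mathbf F}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\sS}{\mathscr S}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ppb}{\overline{\mathfrak p}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
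\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\ES}{ES}
\newcommand{\Fr}{\mathrm{Fr}}

\title{Heegner classes and logarithmic derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Castella and Hsieh that the Bloch--Kato Selmer group of an anticyclotomic twist of a $p$-ordinary newform is zero when the central $L$-value is not. On the residue disc of a CM point, the \'etale class of the newform gives the Kummer class of a single power series. The link between Heegner classes and $L$-values then becomes an elementary computation with logarithmic derivatives. The proof uses no $p$-adic Gross--Zagier formula, no Perrin-Riou logarithm and no Iwasawa cohomology, and the descent needs only one auxiliary prime at a time.
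\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a newform $f=\sum\ba_nq^n$ of weight $2r\geq2$ on $\Gamma_0(N)$, a prime $p$, and an imaginary quadratic field $K$. Let $\chi\colon G_K\to F^\times$ be the $p$-adic avatar of an algebraic Hecke character $\chi_\A$ of $K$ which is trivial on the ideles of $\Q$. Here $F\subset\C_p$ is a finite extension of $\Q_p$ that also contains the $\ba_n$. Write $V_f$ for Deligne's representation over $F$, and put
\[
V_{f,\chi}=V_f(r)\otimes\chi .
\]
The Rankin $L$-function $L(f,\chi,s)$ has its centre of symmetry at $s=r$, and according to Bloch and Kato \cite{BK} one should have
\begin{equation}\tag{BK}\label{BK}
\operatorname{ord}_{s=r}L(f,\chi,s)=\dim_F\Sel(K,V_{f,\chi}).
\end{equation}

\begin{hypH}
We work under the following conditions:
\begin{itemize}
\item[(a)] $p\nmid 2N$;
\item[(b)] $\chi$ is unramified at the primes dividing $N$;
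\item[(c)] every prime factor of $Np$ splits in $K$.
\end{itemize}
\end{hypH}

Our purpose is to give a short proof of the following case of \eqref{BK}.

\begin{thma}
Suppose that {\rm(H)} holds and that $\ba_p$ is a $p$-adic unit. Then
\[
L(f,\chi,r)\neq0\quad\Longrightarrow\quad\Sel(K,V_{f,\chi})=0 .
\]
\end{thma}

\begin{rem}
This is the main theorem of Castella and Hsieh \cite[Thm.~A]{CH}. They also assume that $p\nmid(2r-1)!\,\varphi(N)$ and that the discriminant of $K$ is odd and less than $-3$; these conditions are not needed here. As in their work, nothing is assumed about the image of $V_f$ or the conductor of $\chi$ at $p$. We do not revisit their results on rank one and parity, and we do not compute the constant in their reciprocity law.
\end{rem}

The proof in \cite{CH} reaches the central value indirectly. Generalized Heegner cycles are assembled into an Iwasawa cohomology class. The Abel--Jacobi computation of Bertolini, Darmon and Prasanna \cite{BDP} is extended to ramified characters, and identifies the logarithms of this class with values of a $p$-adic $L$-function outside its range of interpolation. Perrin-Riou's big logarithm and a density argument carry the identity to $\chi$. A descent with pairs of Kolyvagin primes finishes the proof; for its local condition at $p$, the erratum to \cite{CH} appeals to the integral Perrin-Riou theory of Kobayashi and Ota \cite{KO}. The other treatments of this reciprocity law known to us, which allow families or non-ordinary forms \cite{Cas,JLZ,Kob}, also pass through Bloch--Kato logarithms and Perrin-Riou's theory.

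We start instead from the \'etale class $\xi$ on a modular curve through which $V_f$ occurs in cohomology. Our Heegner classes are values of $\xi$ at CM points. As the conductor grows by powers of $p$, these points stay in finitely many residue discs, where they are the points at which the Serre--Tate coordinate $t$ is a root of unity. The main observation (Proposition~\ref{P:disc}) is that on such a disc the relevant component of $\xi$ is, up to a constant class, the Kummer class of a power series $h$ with
\[
t\frac{d}{dt}\log h=\Omega\cdot f(t),\qquad\Omega\neq0 .
\]
If $f$ belongs to an elliptic curve, then $h$ is simply the modular parametrization, translated into the formal group and followed by an isomorphism with $\widehat{\mathbf G}_m$. In general the formula comes from the Hodge--Tate decomposition of the cohomology of the modular curve.

Locally at $p$, the Heegner classes are therefore the units $h(\zeta)$. A logarithmic derivative detects these units (Lemma~\ref{L:dlog}) and returns a toric period of $f$, which is nonzero by Waldspurger's theorem. The same description gives the local condition at $p$ for the derivative classes. The descent then uses only derivative classes of prime level, and ends with one quadratic identity between two cocycles.

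Apart from Galois duality and the standard properties of $V_f$, we quote the theory of complex multiplication, Katz's results on Serre--Tate coordinates and differential operators, Waldspurger's theorem with the test vectors of Gross and Prasad, and Faltings's Hodge--Tate decomposition.

\begin{rem}
Several of the ideas used here are due to others. Toric periods are written as moments of Serre--Tate expansions in \cite{Bra,CH}; see also \cite{Hsieh}. Heegner classes are constructed from \'etale sheaves on the modular curve in \cite{JLZ}, and twisting modulo $p^n$ goes back to Soul\'e \cite{Sou}. The closest predecessor of \S\ref{S:rec} is Kobayashi's work \cite{Kob}, which interpolates Heegner cycles by setting up Perrin-Riou's theory on the Serre--Tate disc. Lemma~\ref{L:dlog} is a finite-level form of the logarithmic derivatives of Kummer, Coates--Wiles \cite{CW} and Coleman \cite{Col}. Burungale and Sangiovanni Vincentelli \cite{BSV}, following Kato and Colmez--Wang, also prove a reciprocity law directly in the critical range by restricting \'etale classes to a small ball; they treat a different Euler system and a disjoint range of infinity types. The descent is Kolyvagin's \cite{Kol}, with elements of \cite{BD,Nek}. Taking limits of Frobenius elements to remove error terms is in the spirit of Sweeting's ultraprimes \cite{Swe,MZ}.
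\end{rem}

\subsection*{Notation and conventions}
We view $\Qbar$ inside both $\C$ and $\C_p$. This determines a complex conjugation $\tau$ and a factorization $p\cO_K=\pp\ppb$. The cyclotomic character $\eps$ has Hodge--Tate weight $+1$. Frobenius elements and Artin symbols $\sigma_\fa$ are arithmetic. We normalize the avatar by $\chi(\sigma_\fa)=\chi_\A(a)^{-1}$, where $a$ is a finite idele of $\fa$ that is trivial at $p$ and at the ramified primes of $\chi_\A$. Define $j\in\Z$ by $\chi_{\A,\infty}(z)=(z/\bar z)^j$. We assume the hypotheses of Theorem~A on $f$, $K$, $p$ and $\chi$ throughout. Outside \S\ref{S:app}, where the theorem is reduced to this case, we also assume
\[
j\geq r .
\]

Put $W=W(\overline{\F}_p)$, $L=W[1/p]$ and $L_n=L(\mu_{p^n})$, so that $G_L\subset G_K$ is the inertia group at $\pp$. Let $\cO$ be the ring of integers of $F$, let $V=V_f(r)$, and let $T\subset V$ be a $G_\Q$-stable lattice. It carries the pairing $\langle\,,\rangle\colon T\times T\to\det T\simeq\cO(1)$. Twists are written $T(\chi)$, and so on. For $\ell\nmid Np$, a Frobenius element at $\ell$ has characteristic polynomial
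\begin{equation}\label{E:charpoly}
X^2-a_\ell^*X+\ell,\qquad a_\ell^*=\ell^{1-r}\ba_\ell,
\end{equation}
on $V$, and the roots have absolute value $\sqrt\ell$ \cite{Del}. Since $f$ is ordinary, there is an exact sequence $0\to T^+\to T\to T^-\to0$ of $G_{\Q_p}$-modules, in which $T^+$ and $T^-$ are free of rank one and $G_L$ acts on them by $\eps^r$ and $\eps^{1-r}$ \cite[Thm.~2.1.4]{Wiles}. The character $\eps^{1-r}\chi^{-1}$ of $G_L$ has weight $1-r-j\neq0$. We can therefore fix an integer $d$ with
\begin{equation}\label{E:d}
p^d\cdot H^0(L,T^-(\chi^{-1})/p^k)=0\quad\text{for all }k .
\end{equation}

\section{CM points and their residue discs}

\subsection{The modular curve}
Put $M=4N$, and let $Y/\Z[1/M]$ be the moduli scheme of pairs $(E,\eta)$, where $E$ is an elliptic curve and $\eta=(\eta_1,\eta_2)$ is a basis of $E[M]$. We regard $f$ as a form on $Y$ by means of the $\Gamma_0(N)$-structure $\langle4\eta_1\rangle$. On $Y[1/p]$ we have the lisse sheaf
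\[
\sS=\Sym^{2r-2}T_pE\otimes(\det T_pE)^{\otimes(1-r)} .
\]
The Weil pairing identifies $\det T_pE$ with $\Z_p(1)$. An isogeny of degree prime to $Mp$ transports level structures, and its action on Tate modules identifies the stalks of $\sS$. We define the Hecke operators $T_\ell$, for $\ell\nmid Mp$, with this identification. They are $\ell^{1-r}$ times the classical ones.

\subsection{CM points}\label{SS:CM}
By a \emph{CM point} we mean a quadruple $x=(A,\eta,e_1,e_2)$, up to isomorphism, of the following kind. The pair $(A,\eta)$ lies in $Y(\Qbar)$; the ring $\End A$ is an order of $K$ of conductor prime to $p$, acting on $\operatorname{Lie}A$ through $K\subset\Qbar$; and $e_1,e_2$ generate $T_\pp A$ and $T_{\ppb}A$. Elements of $G_K$, and isogenies of degree prime to $Mp$, carry CM points to CM points.

Let $\zeta_x=e_1\wedge e_2\in\Z_p(1)$, viewed also as an isomorphism $u\mapsto\zeta_x^u$ from $\Q_p/\Z_p$ to $\mu_{p^\infty}$. Then $\zeta_{gx}=\zeta_x^{\eps(g)}$ for $g\in G_K$. For $u\in\Q_p/\Z_p$, let $x*u\in Y(\Qbar)$ be obtained from $(A,\eta)$ by the quasi-isogeny of degree one which changes only the $p$-adic Tate module, replacing it by
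\[
\Z_pe_1+\Z_p(e_2+ue_1).
\]
Let $v_x\colon\sS_{x*u}\to\Z_p$ be the linear form that takes the coefficient of $e_2^{2r-2}\otimes(e_1\wedge e_2)^{\otimes(1-r)}$.

Let $c$ be the least positive integer such that $\chi_\A$ is trivial on $(\cO_c\otimes\Z_q)^\times$ for all $q\neq p$, where $\cO_c=\Z+c\cO_K$. It is prime to $Np$. Choose an ideal $\mathfrak N$ with $\cO_c/\mathfrak N\simeq\Z/N$, and fix a CM point $x_1=(A,\eta,e_1,e_2)$ with $A(\C)=\C/\cO_c$ and $\langle4\eta_1\rangle=A[\mathfrak N]$. Let $H/K$ be the class field of
\[
U=\{u\in\widehat\cO_c^\times: u\equiv1\bmod M\widehat\cO_c\}.
\]
It is unramified outside $Mc$. The main theorem of complex multiplication \cite[Thm.~5.4]{Shi} gives two facts.
\begin{itemize}
\item If $\fa\subset\cO_c$ is prime to $Mcp$, then $\sigma_\fa x_1$ is the image of $x_1$ under $A\to A/A[\fa]$.
\item The point $(A,\eta)$ is rational over $H$, and $G_H$ acts on the torsion of $A$ through the isomorphism $\Gal(K^{\rm ab}/H)\simeq U$ of class field theory.
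\end{itemize}
Let $G_H$ act on $e_i$ by the character $\alpha_i$, and put $\alpha=\alpha_1/\alpha_2$. Then $\alpha_1\alpha_2=\eps$, and $\alpha=\eps$ on $G_L$. Moreover
\begin{equation}\label{E:chi0}
\chi|_{G_H}=\chi_0\circ\alpha,\qquad\chi_0(y)=y^j\psi(y),
\end{equation}
where $\psi$ is the restriction of $\chi_{\A,\pp}$ to $\Z_p^\times$, a character of finite order. Let $H_n/H$ be the extension cut out by $\alpha\bmod p^n$. It satisfies $H_nL=L_n$ and $[H_n:H]=[L_n:L]$.

Call a prime $\ell\nmid cp$ \emph{admissible} if it is inert in $K$ and $\ell\equiv-1\pmod M$. The ideal $\ell\cO_K$ has the rational generator $-\ell\equiv1\pmod M$. Hence it splits completely in every $H_n$, and $\chi$ is trivial on its decomposition groups. The $\ell+1$ subgroups of order $\ell$ in $A$ are permuted simply transitively by the Galois group of a cyclic extension $H[\ell]/H$, which is totally ramified above $\ell$. The field $H[\ell]$ is abelian over $K$ and unramified outside $Mc\ell$. Let $x_\ell$ be the image of $x_1$ under one isogeny of degree $\ell$.

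The letter $m$ will denote $1$ or an admissible prime. Put $H[1]=H$ and $H_n[m]=H_nH[m]$. The group $G_{H[m]}$ changes $x_m$ only by multiplying its two generators by $\alpha_1$ and $\alpha_2$. So the point $x_m*p^{-n}$, and the form $v_{x_m}\bmod p^n$ on its stalk, are rational over $H_n[m]$.

\subsection{Serre--Tate coordinates}\label{SS:ST}
Let $x=(A,\eta,e_1,e_2)$ be any CM point. Over $\cO_{\C_p}$ the group $A[\pp^\infty]$ is connected and $A[\ppb^\infty]$ is \'etale, so $A$ is the canonical lift of an ordinary curve. We recall the following from \cite{Katz81}. The completed local ring of $Y_W$ at the reduction of $(A,\eta)$ is
\[
R=W[\![t-1]\!],
\]
where $t$ is the value of the Serre--Tate form on $(e_2,e_2)$. For the universal curve $E/R$, the element $e_2$ generates the \'etale quotient of $T_pE$. By Cartier duality it gives an isomorphism $\widehat E\simeq\widehat{\mathbf G}_m$, and hence an invariant differential $\omega_{e_2}$. The Kodaira--Spencer isomorphism takes $\omega_{e_2}^2$ to $dt/t$. Consequently the operator $\theta=q\,d/dq$ on Katz's $p$-adic modular forms acts on $R$ as $t\,d/dt$. We fix the universal signs in the Serre--Tate form and the Weil pairing so that this statement and the next lemma hold as written.

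Put $D_x=\Spec R[1/p]$. The \'etale quotient map $T_pE\to\Z_pe_2=\Z_p$ induces a map of sheaves
\begin{equation}\label{E:quot}
\sS|_{D_x}\longrightarrow\Z_p(1-r).
\end{equation}

\begin{lm}\label{L:ST}
The point $x*u$ is the point $t=\zeta_x^u$ of $D_x$. If $\Z_p(1)$ is trivialized by $\zeta_x$, the stalk of \eqref{E:quot} there is $v_x$.
\end{lm}

\begin{proof}
This is the familiar description of quasi-canonical lifts (compare \cite[\S3.2]{CH}). The deformation with parameter $t$ has as $p$-divisible group the push-out of
\[
0\to\Z_pe_2\to\Q_pe_2\to A[\ppb^\infty]\to0
\]
along the map sending $e_2$ to the point of $\widehat A\simeq\widehat{\mathbf G}_m$ with coordinate $t$. For $t=\zeta_x^u$ that point is $-ue_1$. The push-out is then quasi-isogenous to $A[p^\infty]$, with Tate module $\Z_pe_1+\Z_p(e_2+ue_1)$. This quasi-isogeny is the identity on special fibres, so by the Serre--Tate theorem it comes from a quasi-isogeny of elliptic curves that respects $\eta$. The last assertion holds because the \'etale quotient map kills $e_1$.
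\end{proof}

A series $h\in\cO_{\C_p}[\![t-1]\!]$ can be written as $\int_{\Z_p}t^y\,d\mu(y)$ for a unique measure $\mu$. For a continuous function $\beta$ on $\Z_p$ we put $h[\beta]=\int\beta\,d\mu$. Thus $(\theta h)[\beta]=h[y\beta]$, and $h[\zeta^y]=h(\zeta)$ for $\zeta\in\mu_{p^\infty}$.

Let $f_x=f(E,\eta,\omega_{e_2})\in\cO_{\C_p}[\![t-1]\!]$ be the $t$-expansion of $f$. For continuous $\beta\colon\Z_p\to\cO$, the series $f_\beta=\sum\beta(n)\ba_nq^n$ is a $p$-adic modular form, and
\begin{equation}\label{E:moment}
f_\beta(x)=f_x[\beta].
\end{equation}
For polynomial $\beta$ this is the statement about $\theta$ above. The general case follows by continuity and the $q$-expansion principle.

\section{Anticyclotomic toric periods}

\subsection{A sum over CM points}
Let $\phi$ be the function on $\Q_p$ equal to $y^{j-r}\psi(y)$ on $\Z_p^\times$ and to zero elsewhere, and put $\phi_k(y)=\phi(y/p^k)$ for $k\geq0$. For $g\in G_K$ set
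\[
Q(g)=\chi(g)^{-1}\chi_0(\eps(g))\,f_\phi(gx_1).
\]
The value $f_\phi(x)$ does not depend on $e_1$. Replacing $e_2$ by $be_2$ changes $t$ into $t^{b^2}$ and $\omega_{e_2}$ into $b\omega_{e_2}$, so it multiplies $f_\phi(x)$ by $b^{-2r}\phi(b)^{-2}=\chi_0(b)^{-2}$. By \eqref{E:chi0}, it follows that $Q(g)$ depends only on $g|_H$.

\begin{defn}
We put $P=\sum_{g\in\Gal(H/K)}Q(g)\in\C_p$.
\end{defn}

Since $\eps(G_H)=\Z_p^\times$, we can fix a set $\cR\subset G_K$ of representatives for $\Gal(H/K)$ on which $\eps=1$.

\begin{lm}\label{L:shift}
For every $k\geq0$, the sum $\sum_{g\in\cR}\chi(g)^{-1}f_{gx_1}[\phi_k]$ is a $p$-adic unit times $P$.
\end{lm}

\begin{proof}
We have $f_{\phi_k}(q)=\ba_{p^k}f_\phi(q^{p^k})$, and $\ba_{p^k}\equiv\ba_p^k\pmod p$ is a unit. The substitution $q\mapsto q^p$ is induced by dividing out the canonical subgroup. This operation lifts Frobenius and preserves canonical lifts. It therefore acts on the triples $(A,\eta,e_2)$ underlying CM points in the same way as a Frobenius element $\sigma\in G_{K_\pp}$, which we choose with $\eps(\sigma)=1$. By \eqref{E:moment}, the sum is
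\[
\ba_{p^k}\sum_{g\in\cR}\chi(g)^{-1}f_\phi(\sigma^kgx_1)=\ba_{p^k}\chi(\sigma)^kP .\qedhere
\]
\end{proof}

\subsection{Nonvanishing}
Let $\pi$ be the automorphic representation attached to $f$, with trivial central character. We regard it as a representation of $G(\A)$, where $G=\operatorname{Aut}_\Q(K)\simeq\GL_2$ contains the torus $K^\times$. We use the following results.
\begin{itemize}
\item[(W)] (Waldspurger \cite{Wal}.) Each space $\Hom_{K_v^\times}(\pi_v,\chi_{\A,v})$ has dimension at most one. If all are nonzero and $L(f,\chi,r)\neq0$, then the linear form $\varphi\mapsto\int_{K^\times\A^\times\backslash\A_K^\times}\varphi\chi_\A^{-1}$ is nonzero on $\pi$.
\item[(GP)] (Gross--Prasad \cite[\S2]{GP}; see also \cite[\S3]{CST}.) Let $q$ be a prime at which $\pi_q$ is unramified, or which splits in $K$ with $\chi_{\A,q}$ unramified. Take an Eichler order whose level is the conductor of $\pi_q$, and which meets $K_q$ in the largest order on whose units $\chi_{\A,q}$ is trivial. Then some element of $\Hom_{K_q^\times}(\pi_q,\chi_{\A,q})$ is nonzero on the line fixed by the units of the Eichler order.
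\item[(K)] (Katz \cite[Thms.~2.4.5 and 2.6.7]{Katz78}; see also \cite[Prop.~1.12]{BDP}.) Let $(E,\eta)\in Y(\Qbar)$ have complex multiplication and ordinary reduction, let $e$ generate the \'etale quotient of $T_pE$, and let $\omega=\Omega_p\omega_e$ be an algebraic differential. Then $(\theta^if)(E,\eta,e)=\Omega_p^{2r+2i}(\delta^if)(E,\eta,\omega)$. Here $\delta^i$ is the iterated Shimura--Maass operator, and the last factor is algebraic.
\end{itemize}

\begin{prop}\label{P:period}
If $L(f,\chi,r)\neq0$, then $P\neq0$.
\end{prop}

\begin{proof}
Extend $\psi$ by zero to $\Z_p$, and write it as a finite Fourier sum $\psi(y)=\sum_uc_u\zeta_{x_1}^{uy}$ over $u\in\Q_p/\Z_p$. Then $\sum_uc_u\zeta_{gx_1}^{uy}=\psi(\eps(g))\psi(y)$, so Lemma~\ref{L:ST} gives
\begin{equation}\label{E:Q}
Q(g)=\chi(g)^{-1}\eps(g)^j\sum_uc_u\,(\theta^{j-r}f)(gx_1*u).
\end{equation}

View $\delta^{j-r}f$ as a function, homogeneous of degree $-2j$, of lattices $\Lambda\subset\C$ with $\Gamma_0(N)$-structure. Put $\varphi(\Lambda)=\operatorname{vol}(\C/\Lambda)^j\,\delta^{j-r}f(\Lambda)$. To $(g_\infty,g_{\rm f})\in G(\A)$ attach the lattice $g_\infty^{-1}(K\cap g_{\rm f}\widehat\cO_c)$, with the level structure given by $\mathfrak N^{-1}\widehat\cO_c$. In this way $\varphi$ becomes a nonzero pure tensor in $\pi$. It transforms under $K_\infty^\times$ by $(z/\bar z)^j$, and it is fixed by the units of the Eichler order that stabilizes $\widehat\cO_c\subset\mathfrak N^{-1}\widehat\cO_c$. Put
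\[
\varphi'=\sum_uc_u\,\pi(\mathbf n(u))\varphi,
\]
where $\mathbf n(u)\in G(\Q_p)$ fixes $e_1$ and sends $e_2$ to $e_2+ue_1$.

Take $g=\sigma_\fa$ in \eqref{E:Q}, so that $\eps(g)=\mathrm N\fa$. The curve underlying $\sigma_\fa x_1*u$ has lattice $K\cap a^{-1}\mathbf n(u)\widehat\cO_c$. The natural quasi-isogeny from $A$ to this curve has degree $\mathrm N\fa$. It divides the covolume by $\mathrm N\fa$. It also multiplies Weil pairings by $\mathrm N\fa$, and so pulls the canonical differential back to $\mathrm N\fa\cdot\omega_{e_2}$. Hence (K) gives
\[
\mathrm N\fa^{\,j}\,(\theta^{j-r}f)(\sigma_\fa x_1*u)=C\,\varphi(a^{-1}\mathbf n(u)),
\]
with $C\neq0$ independent of $\fa$ and $u$. (To compare the two sides, fix an isomorphism $\C\simeq\C_p$ over $\Qbar$.) Therefore $Q(\sigma_\fa)=C\,(\varphi'\chi_\A^{-1})(a^{-1})$.

Consider the Kirillov model of $\pi_p$ for the additive character $u\mapsto\zeta_{x_1}^u$. The spherical vector $\varphi_p$ is supported on $\Z_p$, and can be scaled to be $1$ on $\Z_p^\times$. Since $\mathbf n(u)$ acts as multiplication by $\zeta_{x_1}^{uy}$, the vector $\varphi'_p$ is the function $\psi$, supported on $\Z_p^\times$. In particular $\varphi'$ transforms under $K_\infty^\times U$ by $\chi_\A$. So $P$ is a nonzero multiple of the period of $\varphi'$ in (W).

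It remains to find, at each place, a local linear form that is nonzero on $\varphi'_v$. At infinity we project onto the $\chi_{\A,\infty}$-eigenline, which $\varphi_\infty$ spans. At $q\neq p$ we apply (GP). At $p$ we take the Hecke integral against $\chi_{\A,\pp}^{-1}$ in the Kirillov model, whose value on $\varphi'_p$ is the volume of $\Z_p^\times$. By (W), the period is a nonzero multiple of the product of these forms.
\end{proof}

\section{Heegner classes}

\subsection{The \'etale class of the newform}
Write $\overline Y=Y_{\Qbar}$. Let $H_f\subset H^1(\overline Y,\sS)\otimes F$ be the space of classes of level $\Gamma_0(N)$ on which $T_\ell=a_\ell^*$ for all $\ell\nmid Mp$. By \cite{Del} and multiplicity one, it is also the generalized eigenspace at that level, and it is isomorphic to $V_f(r-1)$, the dual of $V$. The identity tensor in $H_f\otimes_FV$ is thus a $G_\Q$-invariant class $\bar\xi\in H^1(\overline Y,\sS\otimes V)$.

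\begin{lm}\label{L:xi}
A nonzero multiple of $\bar\xi$ lifts to a class $\xi\in H^1(Y_{\Z[1/Mp]},\sS\otimes T)$ with $T_\ell\xi=a_\ell^*\xi$ for all $\ell\nmid Mp$.
\end{lm}

\begin{proof}
The higher direct images of $\sS$ on $\Spec\Z[1/Mp]$ are lisse \cite{Del}. By the Leray spectral sequence, the kernel and cokernel of
\[
H^1(Y_{\Z[1/Mp]},\sS\otimes V)\longrightarrow H^1(\overline Y,\sS\otimes V)^{G_\Q}
\]
embed in the groups $H^i(\Z[1/Mp],H^0(\overline Y,\sS)\otimes V)$ for $i=1,2$. These vanish if $r>1$. If $r=1$, choose a prime $q\neq p$ with $q\equiv1\pmod M$. Then $T_q$ acts on them by $q+1\neq a_q^*$, so the map is bijective on the generalized $a_q^*$-eigenspaces of $T_q$. In both cases $\bar\xi$ lifts to an eigenclass. Multiplying by a power of $p$ clears denominators and kills the torsion of the finitely generated integral cohomology.
\end{proof}

\subsection{Definition of the classes}
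Let $n$ be so large that $\psi$ is trivial on $1+p^n\Z_p$. Then $\chi\equiv1\pmod{p^n}$ on $G_{H_n}$. For any $G_K$-conjugate $x$ of $x_m$, put
\[
y_n(x)=v_x\bigl((x*p^{-n})^*\xi\bigr)\in H^1(H_n[m],T/p^n)=H^1(H_n[m],T(\chi^{-1})/p^n).
\]
In the last group we have, by transport of structure,
\begin{equation}\label{E:conj}
g\cdot y_n(x)=\chi(g)^{-1}y_n(gx)\qquad(g\in G_K).
\end{equation}
Let $z_{m,n}\in H^1(H[m],T(\chi^{-1})/p^n)$ be the corestriction of $y_n(x_m)$.

Let $S$ be the set of primes dividing $Mcp$. Curves with complex multiplication have integral $j$-invariant, so the points $x*p^{-n}$ are integral on $Y$, and $z_{m,n}$ is unramified outside $S$. For fixed $m$ and $k$, the classes $z_{m,n}\bmod p^k$ therefore lie in a finite group. By a diagonal argument there is a sequence of integers $n\to\infty$ along which they are eventually constant, for every $m$ and $k$. From now on $n$ runs through this sequence.

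\begin{defn}
We put
\[
z_m=\lim_nz_{m,n}\in H^1(H[m],T(\chi^{-1})),\qquad z=\cores_{H/K}z_1\in H^1(K,T(\chi^{-1})).
\]
These classes are unramified outside $S$.
\end{defn}

\subsection{Norm and congruence relations}
Let $\ell$ be admissible, let $w$ be a place of $\Qbar$ above $\ell$, and let $\Fr\in G_\Q$ be a Frobenius element at $w$. The fields $K$, $H_n$ and $H_n[\ell]$ all have residue field $\F_{\ell^2}$ at $w$. Evaluation at Frobenius identifies their unramified local cohomology, with coefficients in $T(\chi^{-1})$, with $T/(\Fr^2-1)T$.

\begin{prop}\label{P:ES}
We have
\begin{enumerate}
\item $\cores_{H[\ell]/H}z_\ell=a_\ell^*z_1$;
\item $\loc_w(gz_\ell)=\Fr\cdot\loc_w(gz_1)$ in $T/(\Fr^2-1)T$, for every $g\in G_K$.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to argue at level $n$. The fibre of the correspondence $T_\ell$ over the $H_n$-point $x_1*p^{-n}$ is $\Spec H_n[\ell]$, and the other projection maps it to $x_\ell*p^{-n}$. The isogeny between the two points matches $v_{x_1}$ with $v_{x_\ell}$. So $T_\ell\xi=a_\ell^*\xi$ pulls back to $\cores_{H_n[\ell]/H_n}y_n(x_\ell)=a_\ell^*y_n(x_1)$, which gives (1).

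The curve underlying $gx_1*p^{-n}$ is supersingular at $w$. Its $\ell$-isogeny to $gx_\ell*p^{-n}$ therefore reduces to the relative Frobenius, which agrees with $\Fr$ on torsion points of order prime to $\ell$. Thus the reduction of the pair $(gx_\ell*p^{-n},v_{gx_\ell})$ is the $\Fr$-conjugate of the reduction of $(gx_1*p^{-n},v_{gx_1})$. The local classes are pull-backs of $\xi|_{Y_{\F_\ell}}$ to these reductions, so $\loc_wy_n(gx_\ell)=\Fr\cdot\loc_wy_n(gx_1)$. Since $\ell\cO_K$ splits completely in $H_n$, summing over $\Gal(H_n[\ell]/H[\ell])$ with the help of \eqref{E:conj} gives (2).
\end{proof}

\section{The reciprocity law}\label{S:rec}

\subsection{The Hodge--Tate decomposition}
Let $\widehat\cO_Y$ be the completed structure sheaf on the pro-\'etale site of the rigid curve $Y_{\C_p}$. The first derived image of $\widehat\cO_Y(1)$ on the \'etale site is canonically $\Omega^1$. Under this isomorphism the Kummer class of a unit $h$ corresponds to $dh/h$ \cite[Prop.~3.23 and Lem.~3.24]{Sch}. The Hodge--Tate map $T_pE\to\omega_E\otimes\widehat\cO_Y$ sends an element, viewed as a homomorphism $E[p^\infty]\to\mu_{p^\infty}$, to the pull-back of the standard invariant differential. These two maps, followed by Kodaira--Spencer, define
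\[
\ES\colon H^1(\overline Y,\sS(r))\longrightarrow H^1\bigl(Y_{\C_p},\omega_E^{2r-2}\otimes\widehat\cO_Y(1)\bigr)\longrightarrow H^0(Y_{\C_p},\omega_E^{2r}).
\]
This is the projection onto the first summand in the Hodge--Tate decomposition of the cohomology of $Y$. We need only the following part of that decomposition.

\begin{thm}[Faltings \cite{Fal}; see \cite{RC} for this formulation]\label{T:Faltings}
The map $\ES$ takes values in the space $M_{2r}(\C_p)$ of modular forms of weight $2r$ on $Y$, and its image spans this space. It commutes with $G_{\Q_p}$, with $\GL_2(\Z/M)$ and with the Hecke operators.
\end{thm}

\subsection{The class of the newform on a residue disc}
For a CM point $x$, let
\[
\xi_x\in H^1(D_x,T(1-r))
\]
be the image of $\xi$ under \eqref{E:quot}. Fix an isomorphism $T^+(-r)\simeq\cO$ of $G_L$-modules. Then $\cO(1)=T^+(1-r)\subset T(1-r)$, so an element of $R^\times\otimes_\Z\cO$ has a Kummer class in $H^1(D_x,T(1-r))$. We extend $h\mapsto\theta\log h=\theta h/h$ to an $\cO$-linear map $R^\times\otimes_\Z\cO\to\cO_{\C_p}[\![t-1]\!]$.

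\begin{prop}\label{P:disc}
There is a constant $\Omega\in\C_p^\times$ with the following property. For every CM point $x$, the class $\xi_x$ is the sum of a class inflated from $H^1(L,T(1-r))$ and the Kummer class of an element $h_x\in R^\times\otimes_\Z\cO$ satisfying
\[
\theta\log h_x=\Omega\cdot f_x .
\]
\end{prop}

\begin{proof}
Choose a $\Z_p$-basis $(b_i)_{i\in I}$ of $T(-r)$ containing a basis $(b_i)_{i\in I^+}$ of $T^+(-r)=\cO$. Write $\xi|_{\overline Y}=\sum\xi_i\otimes b_i$ with $\xi_i\in H^1(\overline Y,\sS(r))$. The tensor $\sum\ES(\xi_i)\otimes b_i$ is $G_L$-invariant. By Tate's theorem \cite{Tate} we have $\C_p^{G_L}=L$ and $\C_p(1-2r)^{G_L}=0$. Hence
\begin{equation}\label{E:Tate}
\ES(\xi_i)=0\ \text{ for }i\notin I^+,\qquad\ES(\xi_i)\in M_{2r}(L)\ \text{ for }i\in I^+ .
\end{equation}
The image of this tensor in $M_{2r}(\C_p)\otimes_FV(-r)=\Hom_F(H_f(r),M_{2r}(\C_p))$ is a nonzero multiple of the restriction of $\ES$ to $H_f(r)$. By Theorem~\ref{T:Faltings} and multiplicity one, this restriction is nonzero and takes values in $\C_pf$. Therefore
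\begin{equation}\label{E:Omega}
\sum_{i\in I^+}b_i\ES(\xi_i)=\Omega f\qquad\text{for some }\Omega\in\C_p^\times .
\end{equation}

Let $\overline D=D_x\otimes_L\overline L$, and let $u_i\in H^1(\overline D,\Z_p(1))$ be the image of $\xi_i$ under \eqref{E:quot}. For a ring $\mathcal A$ put $B(\mathcal A)=1+(t-1)\mathcal A[\![t-1]\!]$. If $L'/L$ is finite, then $\cO_{L'}[\![t-1]\!][1/p]$ is a principal ideal domain with unit group $L'^\times\times B(\cO_{L'})$. So $u_i\bmod p^k$ is the Kummer class of a series $h_{i,k}\in\bigcup_{L'}B(\cO_{L'})$, and $h_{i,k+1}/h_{i,k}$ is a $p^k$-th power in this group. The $h_{i,k}$ then converge $(p,t-1)$-adically to some $h_i\in B(\cO_{\C_p})$, and $h_i/h_{i,k}$ is a $p^k$-th power in $B(\cO_{\C_p})$. Thus $u_i$ becomes the Kummer class of $h_i$ on the rigid open disc over $\C_p$.

On that disc the Hodge--Tate map is the \'etale quotient map followed by $e_2\mapsto\omega_{e_2}$. By the definition of $\ES$, we obtain there
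\[
\ES(\xi_i)=\omega_{e_2}^{2r-2}\otimes\frac{dh_i}{h_i}=(\theta\log h_i)\,\omega_{e_2}^{2r}.
\]
By \eqref{E:Tate}, it follows that $h_i=1$ for $i\notin I^+$. It also follows that every $h_i$ has coefficients in $L$, and so lies in $B(W)$. The $p^k$-th root of $h_i/h_{i,k}$ in $B(\cO_{\C_p})$ therefore has coefficients in a finite extension of $L$. Hence $u_i$ is the Kummer class of $h_i$ already on $\overline D$.

Put $h_x=\sum_{i\in I^+}h_i\otimes b_i$. Its Kummer class agrees with $\xi_x$ on $\overline D$, so the difference is inflated from $G_L$. The formula for $\theta\log h_x$ is \eqref{E:Omega}.
\end{proof}

\subsection{Logarithmic derivatives of local units}
Let $\rho(y)=y\phi(y)=y^{j-r+1}\psi(y)$ for $y\in\Z_p^\times$, and view $\rho$ as a character of $G_L$ through $\eps$. Then $T^+(\chi^{-1})\simeq\cO(1)(\rho^{-1})$ over $L$. Since $j\geq r$, we can fix $\gamma\in\Z_p^\times$ with $\rho(\gamma)\neq1$.

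Let $k\geq1$, let $n$ be large in terms of $k$, and let $\zeta$ be a primitive $p^n$-th root of unity. For $h\in R^\times\otimes_\Z\cO$, the value $h(\zeta)$ defines an element of
\[
L_n^\times\otimes_\Z\cO/p^k=H^1(L_n,\cO(1)(\rho^{-1})/p^k).
\]
Let $[h]\in H^1(L,\cO(1)(\rho^{-1})/p^k)$ be its corestriction.

\begin{lm}\label{L:dlog}
If $[h]=0$, then $(\rho(\gamma)-1)\cdot(\theta\log h)[\phi_k]\equiv0\pmod{p^k}$.
\end{lm}

\begin{proof}
Take $n>k$ so large that $\phi_k\bmod p^k$ is periodic modulo $p^{n-1}$. For $h\in R^\times$ put
\[
\Delta(h)=(\theta\log h)[\phi_k]\in\cO_{\C_p}/p^k .
\]
We claim that this homomorphism factors through the surjection $R^\times\to\cO_{L_n}^\times$, $h\mapsto h(\zeta)$. The minimal polynomial of $\zeta$ is congruent to $p$ modulo $t^{p^{n-1}}-1$. So if $h(\zeta)=1$, then $h=h'h''$ with
\[
h'\equiv1\pmod p,\qquad h''\equiv1\pmod{t^{p^{n-1}}-1}.
\]
Since $\log h'\in R$ and $\phi_k$ is supported on $p^k\Z_p$, we have $\Delta(h')=(\log h')[y\phi_k]=0$. The series $\theta\log h''$ lies in the ideal $(p^{n-1},t^{p^{n-1}}-1)$, so $\Delta(h'')=0$ by periodicity. This proves the claim.

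An element $a\in\Z_p^\times=\Gal(L(\mu_{p^\infty})/L)$ sends $h(\zeta)$ to $h(\zeta^a)$, and the chain rule gives
\[
\Delta(h(t^a))=a\phi(a)\Delta(h)=\rho(a)\Delta(h).
\]
Hence $u\mapsto\Delta(\gamma(u)/u)$, which is defined on all of $L_n^\times$, gives a $\Gal(L_n/L)$-invariant $\cO$-linear map on $H^1(L_n,\cO(1)(\rho^{-1})/p^k)$. It sends $h(\zeta)$ to $(\rho(\gamma)-1)\Delta(h)$.

Finally, $L$ has cohomological dimension one \cite[II, \S3.3]{Serre}, so $H^1(L,-)$ is right exact on finite modules. By Shapiro's lemma, corestriction identifies $H^1(L,-)$ with the coinvariants of $H^1(L_n,-)$. Our invariant map therefore factors through corestriction.
\end{proof}

\subsection{The Heegner classes at $\pp$}

\begin{thm}\label{T:rec}\hfill
\begin{enumerate}
\item For all $m$, $k$ and $g\in G_K$, the image of $gz_m$ in $H^1(L,T^-(\chi^{-1})/p^k)$ is zero.
\item If $P\neq0$, then $\loc_\pp z\neq0$ in $H^1(K_\pp,V(\chi^{-1}))$.
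\end{enumerate}
\end{thm}

\begin{proof}
Fix $k$ and put $x=gx_m$. We have $H[m]\subset L$ and $\Gal(H_n[m]/H[m])=\Gal(L_n/L)$. For large $n$, \eqref{E:conj} therefore gives
\[
gz_m|_{G_L}\equiv\chi(g)^{-1}\cores_{L_n/L}y_n(x)\pmod{p^k}.
\]
By Lemma~\ref{L:ST}, the class $y_n(x)$ over $L_n$ is the value of $\xi_x$ at $\zeta=\zeta_x^{p^{-n}}$, with Tate twists trivialized by $\zeta_x$. Decompose $\xi_x$ as in Proposition~\ref{P:disc}. Modulo $p^k$, the value of the inflated part is the restriction of a class in $H^1(L_{n_0},T(\chi^{-1})/p^k)$, with $n_0$ independent of $n$. Its corestriction is divisible by $p^{n-n_0}$, and so vanishes for large $n$. Thus
\begin{equation}\label{E:local}
gz_m|_{G_L}\bmod p^k\ \text{ is the image of }\ \chi(g)^{-1}[h_x]\in H^1(L,T^+(\chi^{-1})/p^k).
\end{equation}
This proves (1).

The points $gx_1$ with $g\in\cR$ all have the same $\zeta_x$. Summing \eqref{E:local} over them, we see that $z|_{G_L}\bmod p^k$ is the image of $[h]$, where $h=\sum_{g\in\cR}\chi(g)^{-1}h_{gx_1}$. Suppose that $p^{d'}\loc_\pp z=0$. By \eqref{E:d}, $p^d$ kills the kernel of
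\[
H^1(L,T^+(\chi^{-1})/p^k)\longrightarrow H^1(L,T(\chi^{-1})/p^k),
\]
so $p^{d+d'}[h]=0$. On the other hand, $(\theta\log h)[\phi_k]$ is a unit times $\Omega P$, by Proposition~\ref{P:disc} and Lemma~\ref{L:shift}. Lemma~\ref{L:dlog} now gives
\[
p^{d+d'}(\rho(\gamma)-1)\,\Omega P\equiv0\pmod{p^k}.
\]
As $k$ is arbitrary, $P=0$.
\end{proof}

\section{The arithmetic application}\label{S:app}

We deduce Theorem~A here, postponing the descent to \S\ref{S:descent}.

\begin{proof}[Proof of Theorem~A]
At each prime $q$, either $K_q$ is split or $\pi_q$ is unramified. The sign of the functional equation is therefore decided at infinity, and it is $+1$ exactly when $|j|\geq r$ (see for instance \cite[\S4.1]{BDP}). So $L(f,\chi,r)\neq0$ forces $|j|\geq r$. Complex conjugation exchanges $\chi$ and $\chi^{-1}$, and preserves both the $L$-function and the dimension of the Selmer group. We may thus assume $j\geq r$.

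Then $P\neq0$ by Proposition~\ref{P:period}, and $\loc_\pp z\neq0$ by Theorem~\ref{T:rec}. The Selmer group vanishes by Theorem~\ref{T:descent} below.
\end{proof}

\section{Kolyvagin's method with one auxiliary prime}\label{S:descent}

\begin{thm}\label{T:descent}
If $\loc_\pp z\neq0$ in $H^1(K_\pp,V(\chi^{-1}))$, then $\Sel(K,V(\chi))=0$.
\end{thm}

\subsection{Preliminaries}

\begin{lm}\label{L:local}
We have $H^1_f(K_v,V(\chi))=0$ for every finite place $v\neq\pp$, and $H^1(K_\pp,V^+(\chi^{-1}))$ has dimension one.
\end{lm}

\begin{proof}
The character $\chi_\A$ is unitary, and the Weil--Deligne representations of $V$ are pure of weight $-1$ \cite{Del,Car}. So $H^0(K_v,V(\chi))=0$ for all $v$, and the character $V^+(\chi^{-1})$ of $G_{K_\pp}$ is neither trivial nor cyclotomic. The second assertion follows from the local Euler characteristic formula. For $v\nmid p$, the spaces $H^1_f$ and $H^0$ have the same dimension. At $\ppb$ their dimensions differ by the number of positive Hodge--Tate weights \cite[Cor.~3.8.4]{BK}, and the weights there are $r-j\leq0$ and $1-r-j<0$.
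\end{proof}

\begin{lm}\label{L:image}
The restriction of $V$ to $G_K$ is absolutely irreducible. There is an element $g_0\in G_K$ which acts trivially on $V$ and for which $\chi(g_0)$ has infinite order.
\end{lm}

\begin{proof}
The representation $V$ of $G_\Q$ is absolutely irreducible \cite{Rib}. It is not induced from $G_K$, because it is unramified at the primes that ramify in $K$. This gives the first assertion.

If the second were false, $\log\chi$ would factor through the image of $G_K$ in $\GL(V)$. Let $\mathfrak g\subset\End V$ be the Lie algebra of this image. Since $j\neq0$, the differential of $\log\chi$ would be a nonzero $G_K$-invariant map $\mathfrak g\to F$, which changes sign under $\tau$. Now $\End V$, and hence $\mathfrak g$, is a semisimple $\Q_p[G_K]$-module. So this map would be nonzero on $\mathfrak g^{G_K}$. But $\mathfrak g^{G_K}$ consists of scalars, which $\tau$ fixes.
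\end{proof}

\subsection{Derivative classes}
Fix a cocycle representing $z$, and denote it by the same letter. Let $\ell$ be an admissible prime with
\begin{equation}\label{E:kol}
\ell+1\equiv a_\ell^*\equiv0\pmod{p^k}.
\end{equation}
Let $w$ and $\Fr$ be as in Proposition~\ref{P:ES}, and let $G_w\subset G_K$ be the decomposition group at $w$. By \eqref{E:charpoly}, $\Fr^2$ acts trivially on $T/p^k$. Choose a surjection $\nu_0\colon\Gal(H[\ell]/H)\to\Z/p^k$, and define a homomorphism on the abelian group $\Gal(H[\ell]/K)$ by $\nu(g)=\nu_0(g^{[H:K]})$.

\begin{lm}\label{L:kappa}
There is a cocycle $\kappa\colon G_K\to T(\chi^{-1})/p^k$ such that:
\begin{enumerate}
\item its class is unramified outside $S$ and $\ell$;
\item its image in $H^1(K_\pp,T^-(\chi^{-1})/p^k)$ is killed by $p^d$;
\item $\kappa(\sigma)=\nu(\sigma)\cdot\Fr\,z(\Fr^2)$ for $\sigma$ in the inertia group at $w$.
\end{enumerate}
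\end{lm}

\begin{proof}
Let $G_K$ act on $\mathcal E=\Z_p\oplus\Z/p^k$ by $g(a,b)=(a,b+\nu(g)a)$, and put
\[
Z=\cores_{H[\ell]/K}\bigl(z_\ell\otimes(1,0)\bigr)\in H^1(K,T(\chi^{-1})\otimes\mathcal E).
\]
By Proposition~\ref{P:ES}(1), $Z$ is represented by a cocycle of the form $(a_\ell^*z,\kappa)$. Since $p^k$ divides $a_\ell^*$, the second component $\kappa$ is itself a cocycle. Its restriction to $H[\ell]$ has class
\[
\sum_{g\in\Gal(H[\ell]/K)}\nu(g)\,gz_\ell .
\]
As $H[\ell]/K$ is unramified outside $Mc\ell$, this gives (1). With Theorem~\ref{T:rec}(1), it also shows that the image in (2) restricts to zero on $G_L$. So (2) follows from inflation--restriction and \eqref{E:d}.

To prove (3), let $b_g\in H^1(G_w,T)$ be the unramified class that restricts to $\loc_w(gz_\ell)$, for $g\in\cR$. The group $G_w$ maps onto $\Gal(H[\ell]/H)$. The norm of $(1,\nu(g))\in\mathcal E$ under this Galois group is $(\ell+1,0)$, because $p$ is odd. The double coset and projection formulas give
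\[
\loc_wZ=\sum_{g\in\cR}b_g\otimes(\ell+1,0).
\]
By Proposition~\ref{P:ES}(2), $\sum b_g$ is the class of the unramified cocycle $b$ with $b(\Fr^2)=\Fr\,z(\Fr^2)$. So there is an element $(t_0,t_1)\in T\oplus T/p^k$ such that
\[
\bigl(a_\ell^*z(g)-(\ell+1)b(g),\ \kappa(g)\bigr)=(g-1)(t_0,t_1)\qquad(g\in G_w).
\]
For $g=\sigma$ in inertia, this says that $\kappa(\sigma)=\nu(\sigma)t_0$. For $g=\Fr^2$, its first component and \eqref{E:charpoly} give
\[
(\Fr^2-1)t_0=\bigl(a_\ell^*-(\ell+1)\Fr\bigr)z(\Fr^2)=-\ell\,\Fr^{-1}(\Fr^2-1)\,z(\Fr^2).
\]
Since $\Fr^2-1$ is injective on $T$, we get $t_0=-\ell\,\Fr^{-1}z(\Fr^2)\equiv\Fr\,z(\Fr^2)\pmod{p^k}$.
\end{proof}

\subsection{The descent: proof of Theorem~\ref{T:descent}}
Let $s\in\Sel(K,V(\chi))$. After multiplying by a power of $p$, we may represent $s$ by a cocycle with values in $T(\chi)$, unramified outside $S$. By Lemma~\ref{L:local}, we may also suppose that its integral class vanishes at each place of $S$ other than $\pp$.

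\smallskip\noindent\emph{Step 1: the class $s$ is ordinary at $\pp$.}
Since $H^0(L,V^-(\chi^{-1}))=0$, Theorem~\ref{T:rec}(1) shows that $\loc_\pp z$ comes from $H^1(K_\pp,V^+(\chi^{-1}))$. Being nonzero, it comes from a generator of this line. The local invariants of $s\cup z$ sum to zero, and all of them vanish away from $\pp$. So $\loc_\pp s$ is orthogonal to the line. By local duality, its image in $H^1(K_\pp,V^-(\chi))$ is zero. Scaling $s$ once more, we may assume that $\loc_\pp s$ comes from $H^1(K_\pp,T^+(\chi))$.

\smallskip\noindent\emph{Step 2: a quadratic identity.}
Let $\ell$ and $\kappa$ be as in Lemma~\ref{L:kappa}. Only $\pp$ and $\ell$ can contribute to the sum of the local invariants of $s\cup\kappa$. The term at $\pp$ is killed by $p^d$, by Step~1 and Lemma~\ref{L:kappa}(2), since $T^+$ is isotropic. At $\ell$, the group $G_w$ acts trivially on $T/p^k$ and $s$ is unramified. The term there is thus $\langle s(\Fr^2),\kappa(\sigma)\rangle$ up to a unit, where $\sigma$ generates tame inertia. Hence
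\begin{equation}\label{E:approx}
p^d\,[H:K]\cdot\bigl\langle s(\Fr^2),\ \Fr\,z(\Fr^2)\bigr\rangle\equiv0\pmod{p^k}.
\end{equation}

Let $\cG\subset G_K$ be the subgroup of $\ker\chi$ that acts trivially on $V$ and on $\mu_M$. It is normal in $G_\Q$. For $g\in\cG$, Chebotarev's theorem lets us approximate $g\tau$ by Frobenius elements $\Fr$, in the Galois group over $\Q$ of the maximal extension of $K$ unramified outside $S$. For any given $k$, close enough approximations belong to admissible primes satisfying \eqref{E:kol}. Passing to the limit in \eqref{E:approx}, we find
\[
\bigl\langle s((g\tau)^2),\ \tau z((g\tau)^2)\bigr\rangle=0 .
\]
Define the conjugate cocycles $\bar s(g)=\tau s(\tau g\tau)$ and $\bar z(g)=\tau z(\tau g\tau)$, with values in $V(\chi^{-1})$ and $V(\chi)$ respectively. All four cocycles are homomorphisms on $\cG$, and the identity reads
\[
\bigl\langle s(g)+\tau\bar s(g),\ \bar z(g)+\tau z(g)\bigr\rangle=0\qquad(g\in\cG).
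\]
Replace $g$ by $g_0^igg_0^{-i}$, with $g_0$ as in Lemma~\ref{L:image}. This multiplies $s(g)$ and $\bar z(g)$ by $X=\chi(g_0)^i$, and it multiplies $\bar s(g)$ and $z(g)$ by $X^{-1}$. We obtain a Laurent polynomial in $X$ with infinitely many zeros. Its coefficient of $X^2$ must vanish, that is,
\begin{equation}\label{E:quad}
\langle s(g),\bar z(g)\rangle=0\qquad(g\in\cG).
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
The image of $(s,\bar z)\colon\cG\to V(\chi)^2$ is a $G_K$-stable subgroup. By \eqref{E:quad} and polarization, the nonzero quadratic form $(v,v')\mapsto\langle v,v'\rangle$ vanishes on its $F$-span. The span is therefore a proper subrepresentation. Since $V(\chi)$ is absolutely irreducible, there is a pair $(a,b)\neq(0,0)$ in $F^2$ with $as+b\bar z=0$ on $\cG$.

The element $g_0$ is central in $G_K/\cG$ and acts on $V(\chi)$ by a scalar different from $1$. Hence $H^1(G_K/\cG,V(\chi))=0$, and $as+b\bar z=0$ holds in $H^1(K,V(\chi))$. At $\ppb$ the class $s$ vanishes. The class $\bar z$ does not, because its localization there is the complex conjugate of $\loc_\pp z$. So $b=0$, and therefore $s=0$.\qed

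\end{document}
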